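\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\as}{\subseteq^*}
\newcommand{\sub}{\subseteq}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A Michael $\gamma$-space]{On a Michael space with the $\gamma$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tall and Tsaban proved that $\fb=\aleph_1$ yields a $\gamma$-space whose product with the
irrationals is not Lindel\"of. We give a short proof, in which one application of the
Pressing Down Lemma replaces the usual recursive construction of covers and their diagonalization.
\end{abstract}

\maketitle

\section{An application of pressing down}

The form of the Pressing Down Lemma that we need is stated and proved in the appendix.

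\begin{defn}
Let $\cU$ be an open cover of a space $X$. It is an \emph{$\omega$-cover} if $X\notin\cU$ and every
finite subset of $X$ lies inside a single member of $\cU$. It is \emph{point-cofinite} if it is infinite
and no point is missed by infinitely many of its members.
A \emph{$\gamma$-space} \cite{GN} is a space in which every $\omega$-cover has a point-cofinite subcover.
A \emph{Michael space} is a Lindel\"of space whose product with the space $\mathbb{P}$ of irrationals
is not Lindel\"of.
\end{defn}

We write $n=\{0,\dots,n-1\}$. In the \emph{Cantor topology} on $P(\omega)$, the basic neighborhoods of a
point $s$ are the sets $\{x : x\cap l=s\cap l\}$, $l<\omega$. The \emph{Michael topology} keeps these
neighborhoods for finite $s$, and isolates every infinite $s$. Subsets of $P(\omega)$ carry the Michael
topology unless we say otherwise. As usual, $\fb$ is the least size of a subset of $\omega^\omega$ that is
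unbounded in the order $\le^*$ of eventual domination.

\begin{thm}[Tall--Tsaban {\cite[Theorem 4.6]{TT}}]\label{main}
Assume $\fb=\aleph_1$. Then some subspace of $P(\omega)$, in the Michael topology, is both a
$\gamma$-space and a Michael space.
\end{thm}

The proof in \cite{TT} adapts the construction of $\gamma$-sets of reals by Orenshtein and Tsaban \cite{OT},
which builds on work of Galvin and Miller \cite{GM}.
The simplest earlier argument known to us is Tsaban's proof of the Orenshtein--Tsaban theorem, presented by
Osipov, Szewczak and Tsaban \cite[Theorem 6]{OST} and carried over to the Michael topology in
\cite[Theorem 10]{OST}. For later treatments, see \cite{Prz} and \cite[Theorem 8.12]{Omission}.
The proofs in \cite{TT} and \cite{OST} share a plan. The Galvin--Miller Lemma attaches a sequence of intervals
to a sequence of members of the cover, and a second lemma finds a point that omits infinitely many of these
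intervals. This is repeated $\omega$ times, over growing parts of the space, and the resulting doubly indexed
family of open sets is then diagonalized.

We use the same space, but argue by contradiction. After pressing down, it is enough to look at
\emph{one} member of the cover and \emph{one} interval. The point-cofinite cover is then obtained directly,
with nothing to diagonalize.

\begin{defn}
For an infinite $x\sub\omega$, let $x(0)<x(1)<\cdots$ list its elements, so that $x$ is also a member of
$\omega^\omega$. Write $x\as y$ when $x\setminus y$ is finite.
An \emph{unbounded tower of length $\kappa$} is a $\le^*$-unbounded family
$\{x_\alpha : \alpha<\kappa\}\sub[\omega]^\omega$ with $x_\beta\as x_\alpha$ whenever $\alpha<\beta$.
\end{defn}

If $\fb=\aleph_1$, there is such a tower of length $\omega_1$. Indeed, let $\{f_\alpha : \alpha<\omega_1\}$ be
unbounded. At stage $\alpha$, take an infinite set almost included in each of the countably many earlier
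$x_\beta$, and thin it out to an infinite set $x_\alpha$ with $f_\alpha\le^* x_\alpha$.
For the rest of this section, fix an unbounded tower $\{x_\alpha : \alpha<\omega_1\}$, and let
$$X=[\omega]^{<\omega}\cup\{x_\alpha : \alpha<\omega_1\}.$$

\begin{lem}[folklore]\label{gap}
Let $A\sub\omega_1$ be uncountable. Every large enough $m$ has the following property:
for each $l>m$, there is $\alpha\in A$ with $x_\alpha\cap[m,l)=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $g(k)=\max\{x_\beta(k) : \beta\in A\}$ exists for every $k$. Given $\alpha<\omega_1$, pick
$\beta\in A$ above $\alpha$. Then $x_\alpha(k)\le x_\beta(2k)\le g(2k)$ for all
$k\ge|x_\beta\setminus x_\alpha|$. Thus the tower is bounded, which is false.

So there is a least $k$ for which $\{x_\alpha(k) : \alpha\in A\}$ is infinite. Let $m$ exceed the finitely
many numbers $x_\alpha(i)$ with $\alpha\in A$ and $i<k$. Given $l$, take $\alpha\in A$ with $x_\alpha(k)\ge l$.
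\end{proof}

For $\alpha<\omega_1$ and $n<\omega$, let
$$X_\alpha=[\omega]^{<\omega}\cup\{x_\beta : \beta<\alpha\},\qquad
Y_{\alpha,n}=\{x\in X : x\sub x_\alpha\cup n\}.$$
The set $X_\alpha$ is countable. Since $x_\beta\as x_\alpha$ for $\beta\ge\alpha$,
\begin{equation}\label{split}
\text{each point of $X\setminus X_\alpha$ is in $Y_{\alpha,n}$ for all large enough $n$.}
\end{equation}

\begin{lem}\label{key}
For each $\omega$-cover $\cU$ of $X$, there is $\delta<\omega_1$ such that every set
$F\cup Y_{\delta,n}$, with $F\sub X_\delta$ finite and $n<\omega$, is included in a member of $\cU$.
\end{lem}

\begin{proof}
If not, choose for each $\alpha<\omega_1$ a finite $F_\alpha\sub X_\alpha$ and a number $n_\alpha$ such that no
member of $\cU$ includes $F_\alpha\cup Y_{\alpha,n_\alpha}$. When $\alpha$ is a nonzero limit,
$F_\alpha\sub X_\beta$ for some $\beta<\alpha$. By the Pressing Down Lemma, one $\beta$ serves uncountably many
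$\alpha$. As $X_\beta$ is countable, $(F_\alpha,n_\alpha)$ takes a constant value $(F,n)$ on an uncountable
set $A\sub\omega_1$.

Take $m\ge n$ as in Lemma \ref{gap}, and $U\in\cU$ including the finite set $F\cup P(m)$.
Since $U$ is open, there is $l>m$ such that $\{x\in X : x\cap l=s\}\sub U$ for each of the finitely many
$s\sub m$. In other words, $U$ contains every $x\in X$ that is disjoint from $[m,l)$.
Pick $\alpha\in A$ with $x_\alpha$ disjoint from $[m,l)$. As $n\le m$, every subset of $x_\alpha\cup n$ is
disjoint from $[m,l)$ too. Hence $F\cup Y_{\alpha,n}\sub U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given an $\omega$-cover $\cU$ of $X$, take $\delta$ as in Lemma \ref{key} and write
$X_\delta=\{y_n : n<\omega\}$. For each $n$, choose $U_n\in\cU$ with
$$\{y_0,\dots,y_n\}\cup Y_{\delta,n}\sub U_n.$$
By \eqref{split}, each point of $X$ is in $U_n$ for all large enough $n$. A set occurring infinitely often
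in this sequence would equal $X$, which is not in $\cU$. So $\{U_n : n<\omega\}$ is infinite, and is a
point-cofinite cover. Thus $X$ is a $\gamma$-space, and in particular Lindel\"of.\footnote{If an open cover
has no finite subcover, then the finite unions of its members form an $\omega$-cover. We have just seen that
countably many of these unions cover $X$.}

With the Cantor topology, $[\omega]^\omega$ is a copy of $\mathbb{P}$. In the product of $X$ with this copy,
consider $D=\{(x,y) : x=y\}=\{(x_\alpha,x_\alpha) : \alpha<\omega_1\}$. It is closed, because the Cantor
topology is Hausdorff and the Michael topology refines it. It is discrete, because each $x_\alpha$ is isolated
in $X$. It is uncountable, because countable subsets of $\omega^\omega$ are bounded.
Therefore $X\times\mathbb{P}$ is not Lindel\"of.
\end{proof}

The last paragraph is the classical argument of Michael \cite{Michael} and van Douwen \cite{vD}, as used in
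\cite{TT}. The passage from $P(m)$ to an interval $[m,l)$ is a single step of the recursion of Galvin and
Miller \cite[Lemma 1.2]{GM}, and sets like $Y_{\alpha,n}$ appear in \cite[Lemma 9]{OST}.
What we have not found in the literature is the reduction to Lemma \ref{key} and its proof by pressing down.

\section{Longer towers}

The arguments of \cite{OT,OST} also apply to towers of length $\fp$, so it is natural to ask whether the
saving above is special to $\omega_1$. It is not. This section is not needed for Theorem \ref{main}.

Recall that $\fp$ is an uncountable regular cardinal with the following property \cite{vD}: given fewer than
$\fp$ subsets of a countable set, any finitely many of which have infinite intersection, some infinite set is
almost included in all of them.

\begin{thm}[Orenshtein--Tsaban \cite{OT}, Osipov--Szewczak--Tsaban \cite{OST}]
Let $\{x_\alpha : \alpha<\fp\}$ be an unbounded tower, and $X=[\omega]^{<\omega}\cup\{x_\alpha : \alpha<\fp\}$.
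\begin{enumerate}
\item In the Michael topology, every countable $\omega$-cover of $X$ has a point-cofinite subcover.
\item In the Cantor topology, $X$ is a $\gamma$-space.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Define $X_\alpha$ and $Y_{\alpha,n}$ as before. The proofs of Lemmas \ref{gap} and \ref{key} use only that
$\omega_1$ is uncountable and regular. They hold verbatim for $\fp$, reading ``of size $<\fp$'' for ``countable''
and ``of size $\fp$'' for ``uncountable''. Given a countable $\omega$-cover $\cU$, take $\delta<\fp$ as in
Lemma \ref{key}. The families
$$\cU(F,n)=\{U\in\cU : F\cup Y_{\delta,n}\sub U\}\qquad(F\sub X_\delta\text{ finite},\ n<\omega)$$
are nonempty, and decrease as $F$ and $n$ increase. By \eqref{split}, each point of $X$ is in some
$F\cup Y_{\delta,n}$. As $X\notin\cU$, any finitely many members of $\cU$ can therefore be excluded by increasing
$F$ and $n$. It follows that all finite intersections of these families are infinite. There are fewer than $\fp$
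families, so some infinite $\cV\sub\cU$ is almost included in all of them. This $\cV$ is a point-cofinite cover.

(2) Let $\cU$ be an $\omega$-cover in the Cantor topology. For each finite union of basic open sets that is
included in a member of $\cU$, choose one such member. The chosen sets form a countable $\omega$-cover,
and (1) applies to it.
\end{proof}

\appendix

\section{A remark on pressing down}

Only the following weak form of Fodor's classical lemma \cite[Theorem 8.7]{Jech} was used.
We include its standard proof, which needs no stationary sets.

\begin{lem}[Pressing Down Lemma]
Let $\kappa$ be an uncountable regular cardinal, and let $f$ assign an ordinal $f(\alpha)<\alpha$ to each
nonzero limit ordinal $\alpha<\kappa$. Then $f$ is constant on a set of size $\kappa$.
\end{lem}

\begin{proof}
Otherwise, by regularity, $\{\alpha : f(\alpha)<\beta\}$ is bounded in $\kappa$ for each $\beta<\kappa$.
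Choose $\beta_0<\beta_1<\cdots$ below $\kappa$ such that $f(\alpha)<\beta_k$ implies $\alpha<\beta_{k+1}$, and let
$\delta=\sup_k\beta_k<\kappa$. Then $f(\delta)<\beta_k$ for some $k$, so $\delta<\beta_{k+1}$, which is absurd.
\end{proof}

\end{document}
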